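\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Sh}{\mathit{Sh}}
\newcommand{\Perf}{\mathcal{P}\mathrm{erf}}
\newcommand{\dghom}{\mathit{hom}}
\newcommand{\conv}{\mathrm{conv}}

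\begin{document}

\title{A categorical form of Oda's question}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cL$ be an ample line bundle with polytope $P$ on a projective toric
variety of dimension $n$, possibly singular. We show that $\cL$ lies in the
triangulated category generated by the structure sheaves of the orbit closures,
twisted by characters in $P$, in two situations: when the fan is cut out by a
hyperplane arrangement, and when every edge of $P$ has lattice length at least
$n(n+1)^2/2$. On the constructible side of the coherent-constructible
correspondence, it follows that a sheaf which vanishes near the lattice points
of $P$ has no cohomology on $P$. At the level of K-theory we obtain a single
integral formula for the lattice points of $P+Q$, valid for all nef polytopes
$Q$. This answers Oda's question on multiplication of sections for these $\cL$.
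We do not answer it for arbitrary smooth toric varieties.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks how much of a constructible sheaf on a polytope can be seen
from the lattice points of the polytope.

Let $M$ be a lattice of rank $n\geq 1$, and let $P\subset M_\bR$ be an
$n$-dimensional lattice polytope with normal fan $\Sigma$. It determines a
projective toric variety $X$ and an ample equivariant line bundle $\cL$. Fang,
Liu, Treumann and Zaslow \cite{FLTZ}, categorifying a theorem of Morelli
\cite{M}, identified the equivariant perfect complexes on $X$ with a category
$\Sh_{cc}(M_\bR;\Lambda_\Sigma)$ of compactly supported constructible sheaves.
The singular support of these sheaves is confined to
$$\Lambda_\Sigma=\bigcup_{\sigma\in\Sigma}(\sigma^\perp+M)\times-\sigma .$$
We consider two conditions on $P$.
\begin{itemize}
\item[(A)] $\Sigma$ is the fan of a rational central hyperplane arrangement.
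\item[(B)] Every edge of $P$ has lattice length at least $n(n+1)^2/2$.
\end{itemize}
Condition (A) places no restriction on the ample line bundle. It holds, for
instance, for the toric variety of the Weyl chambers of any root system.
Condition (B) places no restriction on the variety. Here is the constructible
consequence of our main theorem.

\begin{theorem}\label{thm:constructible}
Suppose that $P$ satisfies \textup{(A)} or \textup{(B)}, and let
$F\in\Sh_{cc}(M_\bR;\Lambda_\Sigma)$. If $F$ vanishes in a neighborhood of each
lattice point of $P$, then $H^*(P;F)=0$.
\end{theorem}

To see what this says, let $Q$ be a lattice polytope whose normal fan is refined
by $\Sigma$, let $m\in M$, and take for $F$ the constant sheaf on $m-Q$. The
theorem asserts that if $P$ and $m-Q$ meet, then they have a lattice point in
common. In other words,
\begin{equation}\label{eq:oda}
(P+Q)\cap M=(P\cap M)+(Q\cap M).
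\end{equation}
Oda \cite{O} asked whether \eqref{eq:oda} always holds when $X$ is smooth.

Behind Theorem \ref{thm:constructible} is a statement about $\cL$ alone. For
$\sigma\in\Sigma$ let $V(\sigma)\subset X$ be the corresponding orbit closure.
For $p\in M$ let $\cO_{V(\sigma)}(p)$ be its structure sheaf, with equivariant
structure twisted by $p$.

\begin{maintheorem}
Suppose that $P$ satisfies \textup{(A)} or \textup{(B)}. Then $\cL$ belongs to
the triangulated subcategory of the bounded equivariant derived category of
coherent sheaves on $X$ generated by the finitely many objects
$$\cO_{V(\sigma)}(p),\qquad \sigma\in\Sigma,\quad p\in P\cap M .$$
\end{maintheorem}

Only shifts and cones are needed; we do not pass to direct summands. The point
of the theorem is that the characters $p$ stay inside $P$.

\begin{corollary}\label{cor:main}
Suppose that $P$ satisfies \textup{(A)} or \textup{(B)}.
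\begin{enumerate}
\item Let $\cE$ be an equivariant perfect complex on $X$. Every weight of
$H^*(X,\cE\otimes\cL)$ is the sum of a lattice point of $P$ and a weight of
$H^*(V(\sigma),\cE|_{V(\sigma)})$ for some $\sigma$.
\item There are integers $n_{\sigma,p}$, depending only on $P$, such that the
equivariant Euler characteristics satisfy
$$\chi_T(X,\cE\otimes\cL)=\sum_{\sigma\in\Sigma}\ \sum_{p\in P\cap M}
n_{\sigma,p}\,t^p\,\chi_T(V(\sigma),\cE|_{V(\sigma)})$$
for every such $\cE$.
\item If $\cN$ is a nef equivariant line bundle with polytope $Q$, and
$Q^\sigma$ is the face of $Q$ determined by $\sigma$, then
$$\mathbf{1}_{(P+Q)\cap M}=\sum_{\sigma,p}n_{\sigma,p}\,
\mathbf{1}_{(p+Q^\sigma)\cap M}.$$
In particular $H^0(\cL)\otimes H^0(\cN)\to H^0(\cL\otimes\cN)$ is surjective.
\end{enumerate}
\end{corollary}

\begin{remark}
These results fall short of settling Oda's question. They say nothing about a
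smooth polytope with short edges whose fan is not of the form (A). Nor do we
claim that the constant in (B) is optimal. Example \ref{ex:lower} shows only
that it cannot be lowered below $n-1$.
\end{remark}

\subsection{Earlier work on Oda's question}

Fakhruddin \cite{F} proved \eqref{eq:oda} for smooth surfaces, and Haase, Nill,
Paffenholz and Santos \cite{HNPS} removed the smoothness hypothesis in that
dimension. Most work in higher dimensions concerns the case $Q=kP$, which is
projective normality. Ewald and Wessels \cite{EW} studied the multiple $(n-1)P$
of an arbitrary lattice polytope, which is always normal
\cite[Theorem 2.2.12]{CLS}. Gubeladze \cite{G} proved normality when all edges
have length at least $4n(n+1)$, and Haase and Hofmann \cite{HH} lowered this to
$2n(n+1)$. Smooth $3$-polytopes have recently been shown to be normal; see
\cite{CL}, and \cite{HHu} for an account of the problem.

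For two different polytopes, Haase and Hofmann prove \eqref{eq:oda} when each
edge of $P$ is at least $n$ times as long as the corresponding edge of $Q$. That
hypothesis grows with $Q$. Conditions (A) and (B) do not mention $Q$, and the
Main Theorem allows $Q$ to be replaced by an arbitrary equivariant perfect
complex. The price under (B) is a constant that is cubic in $n$.

\subsection{The proof of the main theorem}

We attach a coherent sheaf on $V(\sigma)$ to each real homothet of $P$, by
keeping the lattice points in the tangent cones of its $\sigma$-face. The
polytope $P$ itself gives $\cL$, and a lattice point $p$ gives
$\cO_{V(\sigma)}(p)$. Now shrink $P$ to a lattice point. The sheaf changes only
when a face passes through an integral affine subspace, and it changes by the
sheaf of that face. We shrink this face in turn, inside its affine span, and
continue by induction on dimension. This is carried out in Section
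\ref{sec:homothets}.

Rounding real divisors to produce generators goes back to Bondal \cite{B}, and
is central to the work of Hanlon, Hicks and Lazarev \cite{HHL}. The deformation
argument is a coherent counterpart of the noncharacteristic deformations of
\cite{KS}.

The faces that appear along the way may be tiny and need not contain lattice
points. What we need is a lattice point of $P$ somewhere in the affine span of
each of them. It has to be chosen so that the same will be possible at every
later step. Section \ref{sec:slices} makes these choices. Under (B), the device
of covering by lattice parallelepipeds along edges is the one used in
\cite{G,HH}. Section \ref{sec:consequences} deduces Corollary \ref{cor:main}
and Theorem \ref{thm:constructible}.

\section{Notation and conventions}

We work over an arbitrary field $\kk$. Tensor products, restrictions and global
sections of complexes are derived.

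\subsection{Toric geometry}

Our reference is \cite{CLS}. Let $N$ be the lattice dual to $M$ and $T$ the torus
of $X$. The fan $\Sigma$ is the inner normal fan of $P$. We write $\sigma(1)$
for the set of rays of a cone $\sigma$, and $v_\rho\in N$ for the primitive
generator of a ray $\rho$. The affine chart of $\sigma$ is
$U_\sigma=\operatorname{Spec}\kk[\sigma^\vee\cap M]$.

Let $H\subset M_\bR$ be a polytope whose normal fan is refined by $\Sigma$. We
write $H^\sigma$ for the face of $H$ on which all elements of $\sigma$ attain
their minimum, and we put
$$b_\rho(H)=\min_{x\in H}\langle x,v_\rho\rangle .$$
A coset of $\sigma^\perp$ is \emph{integral} if it meets $M$.

An equivariant quasicoherent sheaf on $U_\sigma$ is an $M$-graded module, and a
subscript $m$ denotes the part of degree, or weight, $m$. The twist $\cG(p)$
raises all weights by $p$. The sections of $\cL$ on $U_\sigma$ have weights
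$(P^\sigma+\sigma^\vee)\cap M$.

\subsection{Categories}

Let $D^b_T(X)$ be the bounded derived category of equivariant coherent sheaves.
Triangulated subcategories are full and closed under isomorphism. We denote by
$\cW_P\subset D^b_T(X)$ the one generated by the objects $\cO_{V(\sigma)}(p)$
with $\sigma\in\Sigma$ and $p\in P\cap M$.

\subsection{The coherent-constructible correspondence}\label{sec:ccc}

The following results of \cite{FLTZ} are used only in Section
\ref{sec:dictionary}. Let $\mathbf{\Gamma}$ be the poset of pairs $(\tau,\chi)$
with $\tau\in\Sigma$ and $\chi\in M/(M\cap\tau^\perp)$, ordered by inclusion of
the sets $\chi+\tau^\vee$. Let $\Theta'(\tau,\chi)$ be the pushforward to $X$ of
$\cO_{U_\tau}(\chi)$. Let $\Theta(\tau,\chi)$ be the extension by zero of the
dualizing sheaf of the interior of $\chi+\tau^\vee$. Equivalently,
$\Theta(\tau,\chi)=\cD\,\kk_{\chi+\tau^\vee}$, where $\cD$ is Verdier duality.
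\begin{enumerate}
\item[(C1)] The triangulated dg categories $\langle\Theta'\rangle$ and
$\langle\Theta\rangle$ generated by these objects are both triangulated
envelopes of the linearization of $\mathbf{\Gamma}$. This gives an equivalence
$\kappa:\langle\Theta'\rangle\to\langle\Theta\rangle$.
\item[(C2)] $\kappa$ restricts to an equivalence
$\Perf_T(X)\cong\Sh_{cc}(M_\bR;\Lambda_\Sigma)$.
\item[(C3)] $\kappa(\cL)\cong\cD\,\kk_P$.
\item[(C4)] For $\cE$ perfect, $\kappa(\cE^\vee)$ is the image of
$\cD\kappa(\cE)$ under $x\mapsto -x$.
\end{enumerate}

\section{Sheaves of real homothets}\label{sec:homothets}

\subsection{The sheaves $\cO_\sigma(H)$}

By a \emph{homothet} we mean a polytope $H=sP+x$ with $s\geq0$ and $x\in M_\bR$.
Points are allowed.

\begin{definition}
Let $H$ be a homothet.
\begin{enumerate}
\item $\cO(H)$ is the equivariant sheaf whose sections on $U_\upsilon$ have as a
basis the monomials $m\in M$ with
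\begin{equation}\label{eq:ineq}
\langle m,v_\rho\rangle\geq b_\rho(H)\qquad\text{for all }\rho\in\upsilon(1).
\end{equation}
\item For a set $S$ of rays, $\cO(H)_S\subset\cO(H)$ is obtained by requiring
strict inequality for $\rho\in S$.
\item For $\sigma\in\Sigma$, we put
$\cO_\sigma(H)=\cO(H)\big/\sum_{\rho\in\sigma(1)}\cO(H)_{\{\rho\}}$.
\item If $S\cap\sigma(1)=\varnothing$, then $\cO_\sigma(H)_S$ is the image of
$\cO(H)_S$ in $\cO_\sigma(H)$. When $S$ consists of all the rays outside
$\sigma$, we denote this sheaf by $\cO^\circ_\sigma(H)$.
\end{enumerate}
\end{definition}

Since $\langle m,v_\rho\rangle$ is an integer, the sheaves in (1) and (2) are
the sheaves of invariant Weil divisors. So all of the sheaves above are
coherent. We have
$$\cO_{\{0\}}(P)=\cL,\qquad
\cO_\sigma(\{p\})=\cO_{V(\sigma)}(p)\quad\text{for }p\in M .$$

Let $m$ satisfy \eqref{eq:ineq}, and choose $y\in H^\upsilon$. Then
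$b_\rho(H)=\langle y,v_\rho\rangle$ for all $\rho\in\upsilon(1)$, so
$m-y\in\upsilon^\vee$. The rays at which \eqref{eq:ineq} is an equality are
therefore the rays of the face $\upsilon\cap(m-y)^\perp$. We call this face the
\emph{type} of $m$ on $U_\upsilon$.

The sections of $\cO_\sigma(H)_S$ on $U_\upsilon$ have as a basis the monomials
whose type contains $\sigma$ and has no ray in $S$. For $\cO_\sigma^\circ(H)$,
these are the monomials of type exactly $\sigma$. All such monomials lie in
$H^\sigma+\sigma^\perp$. Hence
\begin{equation}\label{eq:zero}
\cO_\sigma(H)=0\quad\text{if the coset }H^\sigma+\sigma^\perp
\text{ is not integral.}
\end{equation}

\subsection{D\'evissage}

\begin{lemma}\label{lem:dev}
Let $H$ be a homothet and $\sigma\in\Sigma$. Let $\cW\subset D^b_T(X)$ be a
triangulated subcategory containing $\cO_\tau(H)$ for all $\tau\supsetneq\sigma$.
Then, for every set $S$ of rays disjoint from $\sigma(1)$,
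$$\cO_\sigma(H)\in\cW\iff\cO_\sigma(H)_S\in\cW .$$
\end{lemma}

\begin{proof}
We claim that $\cO_\sigma(H)_S$ has a finite filtration whose quotients are the
sheaves $\cO_\tau^\circ(H)$, one for each cone $\tau\supset\sigma$ with no ray
in $S$.

Let $\cA$ be a set of cones containing $\sigma$ that is closed under passing to
faces containing $\sigma$. The monomials with type in $\cA$ span the subsheaf
$$\cG_\cA=\sum_{\tau\in\cA}\cO_\sigma(H)_{\Sigma(1)\smallsetminus\tau(1)}
\subset\cO_\sigma(H).$$
The quotient map $\cO_\sigma(H)\to\cO_\tau(H)$ kills exactly those monomials
whose type does not contain $\tau$. So if $\tau$ is maximal in $\cA$, this map
induces an exact sequence
$$0\to\cG_{\cA\smallsetminus\{\tau\}}\to\cG_\cA\to\cO^\circ_\tau(H)\to0 .$$
The sheaf $\cO_\sigma(H)_S$ is of the form $\cG_\cA$, and removing one cone at a
time proves the claim.

Apply the claim to each $\tau\supsetneq\sigma$ in place of $\sigma$, with $S$
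empty. By descending induction on $\dim\tau$, we find that
$\cO_\tau^\circ(H)\in\cW$ for all these $\tau$. Now apply it to $\sigma$. Each of
$\cO_\sigma(H)$ and $\cO_\sigma(H)_S$ has a filtration in which one quotient is
$\cO^\circ_\sigma(H)$ and the others lie in $\cW$. So each belongs to $\cW$ if
and only if $\cO_\sigma^\circ(H)$ does.
\end{proof}

\begin{lemma}\label{lem:deform}
Let $H_0$ and $H_1$ be homothets whose $\sigma$-faces lie in the same coset of
$\sigma^\perp$, and put $H_t=(1-t)H_0+tH_1$. Let $\cW$ be a triangulated
subcategory containing $\cO_\tau(H_t)$ for all $\tau\supsetneq\sigma$ and all
$t\in[0,1]$. Then $\cO_\sigma(H_0)\in\cW$ if and only if $\cO_\sigma(H_1)\in\cW$.
\end{lemma}

\begin{proof}
Each $b_\rho(H_t)$ is an affine function of $t$, and it is constant when
$\rho\in\sigma(1)$. Fix $t_0\in[0,1]$. For $t$ close to $t_0$, put
$$S=\{\rho\mid b_\rho(H_t)>b_\rho(H_{t_0})\},$$
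a set disjoint from $\sigma(1)$. If $t$ is close enough to $t_0$, then for every
integer $j$ the inequality $j\geq b_\rho(H_t)$ is equivalent to
$j>b_\rho(H_{t_0})$ when $\rho\in S$, and to $j\geq b_\rho(H_{t_0})$ when
$\rho\notin S$. Thus $\cO_\sigma(H_t)=\cO_\sigma(H_{t_0})_S$. By Lemma
\ref{lem:dev}, the set of $t$ with $\cO_\sigma(H_t)\in\cW$ is both open and
closed in $[0,1]$.
\end{proof}

\subsection{A criterion for generation}

For $s\in[0,1]$ and $c\in P$, write $H(s,c)=sP+(1-s)c$ for the contraction of $P$
towards the center $c$.

\begin{definition}\label{def:centers}
A \emph{system of centers} for $P$ is a family of nonempty convex sets
$C_\sigma\subset P$, indexed by $\sigma\in\Sigma$, with the following properties.
\begin{enumerate}
\item $C_\sigma\subset C_\tau$ whenever $\sigma\subset\tau$.
\item Let $s\in[0,1]$ and $c\in C_\sigma$. If the coset
$H(s,c)^\sigma+\sigma^\perp$ is integral, then it contains a point $p\in P\cap M$
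which lies in $C_\tau$ for every $\tau\supsetneq\sigma$.
\end{enumerate}
\end{definition}

The point $p$ is not required to lie in the homothet $H(s,c)$.

\begin{proposition}\label{prop:criterion}
If $P$ has a system of centers, then $\cL\in\cW_P$.
\end{proposition}

\begin{proof}
We prove by descending induction on $\dim\sigma$ that
$$\cO_\sigma(H(s,c))\in\cW_P\qquad\text{for all }s\in[0,1]\text{ and }
c\in C_\sigma .$$
The proposition is the case $\sigma=\{0\}$, $s=1$.

Put $H_1=H(s,c)$. By \eqref{eq:zero} we may assume that
$H_1^\sigma+\sigma^\perp$ is integral. Choose $p$ as in Definition
\ref{def:centers}(2), and put $H_0=\{p\}$. Then
$$H_t=tsP+t(1-s)c+(1-t)p=H(ts,c_t)$$
for some point $c_t$ on the segment from $c$ to $p$. If $\tau\supsetneq\sigma$,
both ends of this segment lie in the convex set $C_\tau$, and so
$\cO_\tau(H_t)\in\cW_P$ by induction. (When $\sigma$ is maximal there is nothing
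to check here.) Since $\cO_\sigma(H_0)=\cO_{V(\sigma)}(p)$ is one of the
generators of $\cW_P$, Lemma \ref{lem:deform} gives $\cO_\sigma(H_1)\in\cW_P$.
\end{proof}

\section{Lattice points in slices}\label{sec:slices}

In this section we construct a system of centers under each of the conditions
(A) and (B). Both constructions rest on one observation.

\begin{lemma}\label{lem:box}
Let $e_1,\dots,e_k\in M$ be a basis of the real vector space $\sigma^\perp$. If
$y+\sigma^\perp$ is integral, then the parallelepiped $y+\sum_i[0,e_i]$ contains
a lattice point.
\end{lemma}

\begin{proof}
Write a lattice point of the coset as $y+\sum t_ie_i$, and subtract
$\sum\lfloor t_i\rfloor e_i$.
\end{proof}

\subsection{Hyperplane arrangements}

\begin{proposition}\label{prop:A}
If $P$ satisfies \textup{(A)}, then the sets $C_\sigma=P$ form a system of
centers.
\end{proposition}

\begin{proof}
Let the distinct hyperplanes of the arrangement be $e_1^\perp,\dots,e_r^\perp$,
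with each $e_j\in M$ primitive. The zonotope $Z=\sum_j[0,e_j]$ has normal fan
$\Sigma$. Each cone of codimension one lies in exactly one hyperplane
$e_j^\perp$. The corresponding edge of $Z$ is a translate of $[0,e_j]$, and the
corresponding edge of $P$ is a translate of a positive integer multiple of it.
So the difference of the support functions of $P$ and $Z$ is convex across every
wall of $\Sigma$, and hence convex. Therefore $P=P'+Z$ for some polytope $P'$.

Let $y\in P$ be a point such that $y+\sigma^\perp$ is integral, and write
$y=y'+\sum_jt_je_j$ with $y'\in P'$ and $t_j\in[0,1]$. The span of $\sigma$ is an
intersection of hyperplanes of the arrangement, so $\sigma^\perp$ has a basis of
the form $\{e_j\mid j\in J\}$. The parallelepiped
$$y'+\sum_{j\notin J}t_je_j+\sum_{j\in J}[0,e_j]$$
lies in $P\cap(y+\sigma^\perp)$, and it contains a lattice point by Lemma
\ref{lem:box}. Thus every integral coset of $\sigma^\perp$ that meets $P$
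contains a lattice point of $P$. Since $H(s,c)\subset P$, this verifies
Definition \ref{def:centers}.
\end{proof}

\subsection{Long edges}

In general a slice of $P$ may be too small to contain a lattice point, however
long the edges are. We therefore keep the centers a definite fraction of the way
towards every vertex that can still matter.

For a vertex $v$ of $P$ and $\epsilon\in[0,1]$, put
$$P(v,\epsilon)=\epsilon v+(1-\epsilon)P .$$
These are convex subsets of $P$, and they shrink as $\epsilon$ grows. For
$\theta\in[0,1]$ we have
\begin{equation}\label{eq:mix}
(1-\theta)P(v,\epsilon)+\theta P=P(v,(1-\theta)\epsilon).
\end{equation}
Set
$$\lambda=\frac{n(n+1)^2}{2},\qquad
\epsilon_k=\frac{k(k+1)}{2\lambda}\quad(0\leq k\leq n).$$
Then $\epsilon_k-\epsilon_{k-1}=k/\lambda$ and
$\epsilon_k\leq\epsilon_n=1/(n+1)$.

\begin{proposition}\label{prop:B}
If $P$ satisfies \textup{(B)}, then the sets
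$$C_\sigma=\bigcap_{v\text{ a vertex of }P^\sigma}P(v,\epsilon_k),
\qquad k=\dim P^\sigma,$$
form a system of centers.
\end{proposition}

\begin{proof}
If $\sigma\subset\tau$, then $P^\tau$ is a face of $P^\sigma$. It has fewer
vertices and smaller dimension, so $C_\sigma\subset C_\tau$.

Fix $\sigma$, and put $G=P^\sigma$ and $k=\dim G$. If $k=0$, then $C_\sigma$ is
nonempty and the coset in Definition \ref{def:centers}(2) is a single point of
$P$, so there is nothing to prove. Assume $k\geq1$.

Let $g$ be the centroid of $G$. By the classical inequality of Minkowski and
Radon, $g+(g-v)/k\in G$ for every $v\in G$. Hence, for each vertex $v$ of $G$,
$$g\in\tfrac1{k+1}v+\tfrac k{k+1}G\subset P\big(v,\tfrac1{k+1}\big)
\subset P(v,\epsilon_k).$$
So $g\in C_\sigma$, and in particular $C_\sigma$ is nonempty.

Now let $s\in[0,1]$ and $c\in C_\sigma$, and suppose that
$H(s,c)^\sigma+\sigma^\perp$ is integral. The point $y=sg+(1-s)c$ lies in this
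coset, and it lies in $C_\sigma$ by convexity. We will move $y$ to a lattice
point.

Choose a vertex $w$ of $G$ and linearly independent primitive vectors
$e_1,\dots,e_k$ along edges of $G$ at $w$. By (B), $G$ contains the points
$w+\lambda e_i$. Put $\delta=k/\lambda$. Then
$$\sum_i[0,e_i]\subset\conv(0,ke_1,\dots,ke_k)\subset\delta\,(G-w).$$
By Lemma \ref{lem:box} there is an $x\in G$ such that
$$p=y+\delta(x-w)$$
is a lattice point. It lies in the coset $y+\sigma^\perp$.

It remains to locate $p$. Since $y\in P(w,\epsilon_k)$, we may write
$y=\epsilon_kw+(1-\epsilon_k)z$ with $z\in P$. With
$\theta=\delta/\epsilon_k\in(0,1]$, we have
$$p=(1-\theta)\,y+\theta\,\big(\epsilon_kx+(1-\epsilon_k)z\big)
\in(1-\theta)y+\theta P .$$
For every vertex $v$ of $G$ we have $y\in P(v,\epsilon_k)$, and so
\eqref{eq:mix} gives
$$p\in P(v,\epsilon_k-\delta)=P(v,\epsilon_{k-1}).$$
Thus $p\in P$. If $\tau\supsetneq\sigma$, then $P^\tau$ is a face of $G$ of
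dimension at most $k-1$, and therefore $p\in C_\tau$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Combine Proposition \ref{prop:criterion} with Proposition \ref{prop:A} or
Proposition \ref{prop:B}.
\end{proof}

\section{Consequences on the two sides of the correspondence}
\label{sec:consequences}

The arguments of this section use only the conclusion $\cL\in\cW_P$.

\subsection{Weights and multiplication of sections}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $\cE$ be perfect and $m\in M$. The functor
$\cG\mapsto R\Gamma(X,\cE\otimes\cG)_m$ is exact on $D^b_T(X)$. By the
projection formula, its value on $\cO_{V(\sigma)}(p)$ is
$R\Gamma(V(\sigma),\cE|_{V(\sigma)})_{m-p}$. If it vanishes on all the
generators of $\cW_P$, then it vanishes on $\cL$. This proves (1).

Since $\cL$ is obtained from the generators by shifts and cones, there is an
identity
$$[\cL]=\sum_{\sigma,p}n_{\sigma,p}\,[\cO_{V(\sigma)}(p)],
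\qquad n_{\sigma,p}\in\bZ,$$
in the Grothendieck group of $D^b_T(X)$. Applying $\chi_T(X,\cE\otimes-)$ gives
(2).

A nef line bundle on a complete toric variety has no higher cohomology, and its
sections have a basis indexed by the lattice points of its polytope
\cite[Proposition 4.3.3, Theorem 9.2.3]{CLS}. The polytopes of $\cN\otimes\cL$
and $\cN|_{V(\sigma)}$ are $P+Q$ and $Q^\sigma$. So (2), for $\cE=\cN$, is the
identity in (3). At a lattice point of $P+Q$, some term on the right must be
nonzero. This gives \eqref{eq:oda}, which is the surjectivity of multiplication.
\end{proof}

\subsection{Coherent-constructible dictionary---germs at lattice points}
\label{sec:dictionary}

Write $\cO_\sigma^\circ=\cO^\circ_\sigma(\{0\})$. This is the ideal sheaf of the
toric boundary of $V(\sigma)$. We show that each weight space of cohomology with
coefficients in $\cO_\sigma^\circ$ is a local invariant of the constructible
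sheaf. Comparisons of this kind between orbits and microlocal stalks appear in
\cite{FLTZ,T}. We prove the version that we need.

Fix $q\in M$ and a vector $v$ in the relative interior of $\sigma$. Let
$$E=\{x\in M_\bR\mid\langle x-q,v\rangle\leq0\},\qquad
\mu_{q,\sigma}(F)=(R\Gamma_EF)_q .$$
Thus $\mu_{q,\sigma}(F)$ is the stalk at $q$ of the local cohomology of $F$ along
$E$. It depends only on the germ of $F$ at $q$.

\begin{lemma}\label{lem:local}
For $\cG\in\langle\Theta'\rangle$ there is a quasi-isomorphism
$$\mu_{q,\sigma}(\kappa\cG)\cong
R\Gamma(X,\cG\otimes\cO_\sigma^\circ)_q\,[\dim\sigma^\perp].$$
\end{lemma}

\begin{proof}
Both sides are dg functors of $\cG$. By (C1) it is enough to compare their
restrictions to the poset $\mathbf{\Gamma}$. Let $A\subset\mathbf{\Gamma}$ be
the set of $(\tau,\chi)$ such that
$$q-\chi\in\tau^\vee\quad\text{and}\quad\tau\cap(q-\chi)^\perp=\sigma .$$
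Its greatest element is $(\sigma,q)$.

On the coherent side,
$R\Gamma(X,\Theta'(\tau,\chi)\otimes\cO_\sigma^\circ)_q$ is the part of weight
$q-\chi$ in $\Gamma(U_\tau,\cO_\sigma^\circ)$. This is one-dimensional if
$(\tau,\chi)\in A$ and zero otherwise. For $(\tau,\chi)\in A$, the map to the
value at $(\sigma,q)$ is an isomorphism.

On the constructible side, Verdier duality identifies
$\mu_{q,\sigma}(\Theta(\tau,\chi))$ with the dual of
$$R\Gamma_c\big(B\cap E\cap(\chi+\tau^\vee);\kk\big),$$
where $B$ is a small open ball about $q$. This is zero unless
$q\in\chi+\tau^\vee$. In that case put $\tau'=\tau\cap(q-\chi)^\perp$. Near $q$,
the set $E\cap(\chi+\tau^\vee)$ agrees with $q+K$, where $K$ is the cone dual to
$\tau'-\bR_{\geq0}v$.

The compactly supported cohomology of a closed convex cone vanishes unless the
cone is a linear subspace. The cone $K$ is linear exactly when $v$ lies in the
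relative interior of $\tau'$, that is, when $\tau'=\sigma$, and then
$K=\sigma^\perp$. So the value of the functor is $\kk[\dim\sigma^\perp]$ on $A$
and zero elsewhere. For $(\tau,\chi)\in A$, the map
$\Theta(\tau,\chi)\to\Theta(\sigma,q)$ is an isomorphism near $q$.

Each of the two functors on $\mathbf{\Gamma}$ has cohomology in a single degree,
so each is quasi-isomorphic to its cohomology. In both cases this is the
representation of $\mathbf{\Gamma}$ that is constant of rank one on $A$ and zero
off $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:constructible}]
By (C2) we have $F\cong\kappa(\cE)$ for a perfect complex $\cE$. Verdier duality
and (C3) give
$$R\Gamma(P;F)^*\cong\dghom(F,\cD\,\kk_P)\cong\dghom(\cE,\cL)
\cong R\Gamma(X,\cE^\vee\otimes\cL)_0 .$$
Let $\cW\subset D^b_T(X)$ be the kernel of the exact functor
$R\Gamma(X,\cE^\vee\otimes-)_0$. We must show that $\cL\in\cW$.

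Let $p\in P\cap M$. By hypothesis and (C4), $\kappa(\cE^\vee)$ vanishes near
$-p$. Lemma \ref{lem:local}, with $q=-p$, shows that
$\cO^\circ_\sigma(\{p\})=\cO_\sigma^\circ(p)$ lies in $\cW$ for every $\sigma$.
By Lemma \ref{lem:dev} and descending induction on $\dim\sigma$, so does
$\cO_\sigma(\{p\})=\cO_{V(\sigma)}(p)$. Hence $\cW\supset\cW_P$, and the Main
Theorem finishes the proof.
\end{proof}

\subsection{An open problem on the length of the edges}

The constant in (B) must grow with the dimension. The following example is of
the kind used in \cite{EW}.

\begin{example}\label{ex:lower}
Let $n\geq3$, let $e_1,\dots,e_n$ be the standard basis of $\bZ^n$, and let
$$Q=\conv\big(0,\,e_1,\dots,e_{n-1},\ e_1+\dots+e_{n-1}+(n-1)e_n\big).$$
Suppose that $x$ is a lattice point of $kQ$ with $x_n=1$. The last vertex occurs
in $x$ with coefficient $1/(n-1)$. So $x_i\geq1$ for all $i<n$, and
$$k\geq\sum_{i<n}x_i-\frac{n-2}{n-1}>n-2 .$$
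Therefore neither $Q$ nor $P=(n-2)Q$ has a lattice point with $x_n=1$. Both lie
in the half-space $x_n\geq0$, and $(1,\dots,1)\in P+Q$. So \eqref{eq:oda} fails
and $\cL\notin\cW_P$, although every edge of $P$ has length $n-2$.
\end{example}

\begin{question}
Let $\lambda(n)$ be the least positive integer such that $\cL\in\cW_P$ for every
lattice $n$-polytope $P$ with all edges of length at least $\lambda(n)$. We have
shown that
$$n-1\leq\lambda(n)\leq n(n+1)^2/2 .$$
What is its order of growth?
\end{question}

\end{document}
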